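\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\CQC}{\mathbf{CQC}}
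\newcommand{\QL}{\mathbf{QL}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Tok}{\mathsf{Tok}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\seq}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\dom}{dom}

\title{The First-Order De Jongh Property for\\ Intuitionistic Kripke--Platek Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\IKP$, even with the axiom of choice, has the first-order de Jongh property for every logic characterised by complete Heyting algebras, and hence for every Kripke-complete logic. One $\Sigma_2$-translation works for all these logics, and one $\Sigma_1$-translation works for $\IQC$. Both bounds are optimal. For Kripke-complete logics the de Jongh property extends to $\CZF$ without subset collection, but it can fail for $\CZF$.
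\end{abstract}

\section{Introduction}

The axioms of a mathematical theory may prove logical laws that are missing from the calculus on which the theory is built. The standard example is due to Diaconescu \cite{Dia}: in the presence of full separation, choice yields excluded middle. Nothing of this kind happens in Heyting arithmetic, as de Jongh \cite{dJ} showed for propositional laws and Leivant \cite{Lei} for first-order laws. Following de Jongh, Verbrugge and Visser \cite{dJVV}, one can ask more. Add to a theory $T$ all instances of an intermediate logic $J$. If the resulting theory $T(J)$ obeys no laws beyond $J$, then $T$ has the \emph{de Jongh property} for $J$.

For set theories and first-order laws, H.~Friedman and \v{S}\v{c}edrov \cite{FS} showed that full separation already destroys this property for intuitionistic logic $\IQC$. Iemhoff and Passmann \cite{IP} obtained a positive result for intuitionistic Kripke--Platek set theory $\IKP$, and for its extension $\IKP^++\MP+\AC$. It covers the logics that belong to the minimal transitive model of $\ZFC$ and are $\ZFC$-provably complete for a class of well-founded Kripke frames, and it uses $\Sigma_3$-translations. Passmann \cite{Pas} later treated constructive Zermelo--Fraenkel set theory $\CZF$, by a method specific to $J=\IQC$. The survey \cite{IPsurvey} asks whether these results extend to larger classes of logics, and for counterexamples where they do not.

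We remove the restrictions from the theorem of Iemhoff and Passmann and extend it beyond Kripke semantics. Call a logic \emph{cHa-complete} if it is the logic of a class of complete Heyting algebras, with varying domains. This includes the logic of any class of Kripke frames or topological spaces. The theory $\IKP+\AC$ contains $\IKP^++\MP+\AC$, and we prove the following in $\ZFC$:
\begin{enumerate}
\item every subtheory of $\IKP+\AC$ has the de Jongh property for every cHa-complete logic, and a single $\Sigma_2$-translation witnesses this for all of them (Theorem~\ref{thm:main});
\item a single $\Sigma_1$-translation suffices for $\IQC$, and for the logic of any elementary class of frames (Theorem~\ref{thm:sigma1});
\item for Kripke-complete logics, full strong collection may be added to the theory (Theorem~\ref{thm:collection});
\item in (i), one can neither lower $\Sigma_2$ to $\Sigma_1$ nor add strong collection (Theorem~\ref{thm:space}); and
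\item $\CZF$ fails the de Jongh property for the logic of a frame with five nodes (Theorem~\ref{thm:czf}).
\end{enumerate}

Like Iemhoff and Passmann, we make a model of set theory mimic a given logical model. Their model recovers the logical model from a constructible code and computes the node at which each set first appears. Ours needs neither a code nor such a node. Each individual and each atomic fact is represented by its own kind of generic set, which we call a token. The main work is to find arbitrarily many independent kinds of tokens that a $\Pi_1$-formula can recognise but whose addition changes no $\Sigma_1$-truth.

Section~\ref{sec:logics} fixes the semantics of the logics, and Section~\ref{sec:models} introduces our models of $\IKP$. Section~\ref{sec:dj} contains the constructions and the proofs of (i)--(v). The final section lists what remains open.

\section{Logics and Their Heyting-Valued Semantics}\label{sec:logics}

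The logical language has predicate letters $R_k$ for $k<\omega$, infinitely many of each arity. It has no equality and no function symbols. A \emph{logic} is a set of formulas between $\IQC$ and classical logic $\CQC$ that is closed under deduction and substitution. We identify its members with their universal closures.

\begin{definition}
Let $H$ be a non-trivial complete Heyting algebra. An \emph{$H$-model} consists of a set $D$, an \emph{extent} function $e\colon D\to H$ with $\bigvee_{d\in D} e(d)=1$, and a value $\val{R_k(\bar d)}\in H$ for each atomic formula with parameters in $D$. The connectives are evaluated in $H$, and
\[
\val{\exists x\,\psi(x)}=\bigvee_{d\in D}\bigl(e(d)\wedge\val{\psi(d)}\bigr),\qquad
\val{\forall x\,\psi(x)}=\bigwedge_{d\in D}\bigl(e(d)\to\val{\psi(d)}\bigr).
\]
The logic $\QL(H)$ consists of the sentences with value $1$ in all $H$-models. A logic is \emph{cHa-complete} if it is an intersection of logics of the form $\QL(H)$.
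\end{definition}

This is the equality-free form of the semantics of Fourman and Scott \cite{FoS}. If $\Up(K)$ is the algebra of upward closed subsets of a partial order $K$, then the $\Up(K)$-models are the Kripke models on $K$, with domains $D_v=\{d\mid v\in e(d)\}$. We write $\QL(K)$ for $\QL(\Up(K))$. As in \cite{IP}, a logic is \emph{Kripke-complete} if it is an intersection of such logics; the domains are not part of the frame. Every Kripke-complete logic is cHa-complete. Theorem~\ref{thm:space} shows that the converse fails.

Call an $H$-model \emph{normal} if $D$ is an infinite cardinal $\mu$ and $e(0)=1$.

\begin{lemma}\label{lem:normal}
If $\phi\notin\QL(H)$, then for all sufficiently large $\mu$ there is a normal $H$-model with domain $\mu$ in which $\val{\phi}\neq1$.
\end{lemma}
\begin{proof}
Take a model with $\val{\phi}\ne1$. Some $d$ has an extent $u=e(d)$ with $u\not\le\val{\phi}$. By induction on $\psi$, raising the extent of $d$ to $1$ does not change $u\wedge\val{\psi}$. So we still have $\val{\phi}\ne1$. Now add elements of extent $0$ and rename the elements.
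\end{proof}

We collect all the data of a normal model in one family of truth values. Tuples are iterated Kuratowski pairs; note that no ordered pair is an ordinal.

\begin{definition}\label{def:diagram}
Given a normal $H$-model with domain $\mu$, let $I=\LL_\mu$. Put $\pi(i)=i$ for $i\in\mu$, and $\pi(i)=0$ for all other $i\in I$. The \emph{diagram} of the model is the family $(p_i)_{i\in I}$ with
\[
p_d=e(d)\quad(d\in\mu),\qquad
p_{\seq{k,\seq{i_1,\dots,i_n}}}=\val{R_k(\pi(i_1),\dots,\pi(i_n))}\quad(R_k\text{ of arity }n),
\]
and $p_i=0$ for all remaining $i$. If $H=\Up(K)$, we put $S_v=\{i\in I\mid v\in p_i\}$ for $v\in K$. These sets increase with $v$.
\end{definition}

\section{IKP and Its Heyting-Valued Semantics}\label{sec:models}

\subsection{The Set Theories}

All set theories are based on intuitionistic logic with equality. A formula is $\Sigma_1$, $\Pi_1$, $\Sigma_2$ or $\Pi_2$ if it has the form $\exists\bar y\,\delta$, $\forall\bar y\,\delta$, $\exists\bar y\forall\bar z\,\delta$ or $\forall\bar y\exists\bar z\,\delta$, respectively, with $\delta$ a $\Delta_0$-formula.

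The theory $\IKP$, introduced by Lubarsky \cite{Lub}, has the axioms of extensionality, empty set, pairing, union, infinity (the existence of $\omega$), set induction, $\Delta_0$-separation and $\Delta_0$-collection. We obtain $\CZF^-$ by adding \emph{strong collection} for all formulas $\psi$:
\[
\forall x\in a\,\exists y\,\psi\ \to\ \exists b\,(\forall x\in a\,\exists y\in b\,\psi\wedge\forall y\in b\,\exists x\in a\,\psi).
\]
Adding subset collection to $\CZF^-$ gives $\CZF$. Of this scheme we use only its consequence that the functions between two sets form a set \cite{AR}. The axiom $\AC$ says that every set of inhabited sets has a choice function. Finally, $\ZFC^-$ is classical $\ZFC$ without power set, formulated with collection and the well-ordering principle.

\begin{remark}
By Diaconescu's argument, $\IKP+\AC$ proves excluded middle for $\Delta_0$-formulas. It therefore contains the theory $\IKP^++\MP+\AC$ of \cite{IP}, which has three further principles. Markov's principle follows from $\Delta_0$ excluded middle. Bounded strong collection follows from $\Delta_0$-collection and $\Delta_0$-separation. Set-bounded subset collection concerns premises $\forall x\in a\,\exists y\in b\,\delta(x,y,u)$ in which the $\Delta_0$-formula $\delta$ confines $u$ to a set $r$. As $a$ is empty or inhabited, the required family can be taken to consist of $\emptyset$ and the sets $\{y\in b\mid\exists x\in a\,\delta(x,y,u)\}$ for $u\in r$.
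\end{remark}

\subsection{Heyting-Valued Models with Classical Domains}

We extend Iemhoff's Kripke models with classical domains \cite{Iem} to complete Heyting algebras.

\begin{definition}
An \emph{$H$-system} $\M$ is a family of admissible sets $M_s$, each containing $\omega$ and satisfying $\AC$, together with weights $w_s\in H$. We write $N=\bigcup_s M_s$, and require the system to be of one of two types.
\begin{enumerate}
\item \emph{Kripke type.} Here $H=\Up(K)$, the indices are the nodes of $K$, we have $M_v\subseteq M_{v'}$ for $v\le v'$, and $w_v=\{v'\mid v'\ge v\}$.
\item \emph{Finite type.} Here the indices are the finite subsets $F$ of a set $I$, and $w_F=\bigwedge_{i\in F}p_i$ for a family $(p_i)_{i\in I}$ in $H$. We have $M_F\subseteq M_{F'}$ for $F\subseteq F'$, and $M_F\prec_{\Sigma_1}N$ for all $F$.
\end{enumerate}
The $H$-model $H(\M)$ has domain $N$ and extent $E(a)=\bigvee\{w_s\mid a\in M_s\}$. The formulas $a\in b$ and $a=b$ have value $1$ if true and $0$ if false.
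\end{definition}

For a finite tuple $\bar a$ put $E(\bar a)=\bigwedge_jE(a_j)$. In both types, $E(\bar a)$ is the join of the $w_s$ for which $M_s$ contains all of $\bar a$. By transitivity, $x\in a$ implies $E(a)\le E(x)$.

We say that a formula $\psi(\bar x)$ is \emph{decided by} a relation $X$ on $N$ if
\[
E(\bar a)\le\val{\psi(\bar a)}\ \text{ for }\bar a\in X,\qquad E(\bar a)\wedge\val{\psi(\bar a)}=0\ \text{ for }\bar a\notin X.
\]
A propositional combination of decided formulas is decided by the corresponding Boolean combination of relations. Decided formulas satisfy excluded middle in $H(\M)$.

\begin{lemma}\label{lem:decided}
In $H(\M)$, every $\Delta_0$-formula is decided by its extension in $N$. If $\M$ is of finite type, so is every $\Sigma_1$- and every $\Pi_1$-formula.
\end{lemma}
\begin{proof}
The first claim follows by induction; for bounded quantifiers use $E(a)\le E(x)$ for $x\in a$. Now let $\M$ be of finite type, $\bar a\in M_F$, and $\delta$ a $\Delta_0$-formula. If $\delta(\bar a,\bar y)$ has a solution in $N$, then it has one in $M_F$. Hence $w_F\le\val{\exists\bar y\,\delta}$ and $w_F\wedge\val{\forall\bar y\,\neg\delta}=0$. If it has none, then $w_F\wedge\val{\exists\bar y\,\delta}=0$ and $w_F\le\val{\forall\bar y\,\neg\delta}$. Take the join over $F$.
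\end{proof}

\begin{proposition}\label{prop:IKP}
For every $H$-system $\M$, the axioms of $\IKP+\AC$ have value $1$ in $H(\M)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:decided}, a $\Pi_2$-sentence that holds in every $M_s$ has value $1$. All axioms other than set induction and $\Delta_0$-collection follow intuitionistically from such sentences.

For set induction, let $u=\val{\forall a\,(\forall x\in a\,\psi(x)\to\psi(a))}$. If $u\wedge E(x)\le\val{\psi(x)}$ for all $x\in a$, then $u\le\val{\forall x\in a\,\psi(x)}$, and so $u\wedge E(a)\le\val{\psi(a)}$. By $\in$-induction, $u\le\val{\forall a\,\psi(a)}$.

Consider an instance of $\Delta_0$-collection with premise $\forall x\in a\,\exists y\,\delta$ and parameters in $M_s$. We show that its value is at least $w_s$. In the Kripke type, if $v\ge s$ forces the premise, then $M_v$ satisfies it, and the bound given by admissibility of $M_v$ works at $v$. In the finite type, suppose first that the premise holds in $N$. Then it holds in $M_s$ by $\Sigma_1$-elementarity, so $M_s$ contains a bound. Otherwise some $x\in a$ has no witness in $N$, and the value of the premise is disjoint from $w_s$.
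\end{proof}

\section{The De Jongh Property for IKP}\label{sec:dj}

\subsection{Translations and Earlier Results}

A \emph{translation} $\sigma$ assigns to each $n$-ary predicate letter a set-theoretic formula with free variables among $x_1,\dots,x_n$. It commutes with connectives and quantifiers. Thus translations use no parameters and do not relativise quantifiers. The theory $T(J)$ is $T$ together with all $\phi^\sigma$ for $\phi\in J$. The logic $\QL(T)$ consists of the $\phi$ such that $T\vdash\phi^\sigma$ for all $\sigma$. If we allow only \emph{$C$-translations}, which send predicate letters to formulas in a class $C$, we obtain $\QL^C(T)$. Always
\[
J\subseteq\QL(T(J))\subseteq\QL^C(T(J)),
\]
and $T$ has the \emph{de Jongh property} for $J$ if the first inclusion is an equality.

The result that we strengthen is the following. Let $\LL_\alpha$ be the minimal transitive model of $\ZFC$, whose existence is assumed in \cite{IP}.

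\begin{theorem}[Iemhoff and Passmann \cite{IP}]
Let $T\subseteq\IKP^++\MP+\AC$. Then $\QL^{\Sigma_3}(T(J))=J$ for each logic $J\in\LL_\alpha$ that $\ZFC$ proves to be complete for a class of well-founded Kripke frames.\footnote{We follow the arXiv version. The survey \cite{IPsurvey} records the de Jongh property for Kripke-complete $J\in\LL_\alpha$ without mentioning well-foundedness.}
\end{theorem}

Some hypothesis on $J$ is needed, since a logic may constrain the domain in a way that is incompatible with set theory.

\begin{remark}\label{rem:all}
Let $J$ be axiomatised by $(\exists x\,Px\to\forall x\,Px)\vee A\vee\neg A$. This logic is valid in all Kripke models with a one-element domain, so it is not classical. But reading $Px$ as ``$x$ is empty'' shows that $\IKP(J)$ is classical.

Similarly, the constant domain scheme $\forall x\,(Px\vee A)\to\forall x\,Px\vee A$ makes the decidable formulas closed under both quantifiers. Adding it to $\IKP+\AC$ therefore gives a classical theory.
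\end{remark}

\subsection{Mimicking with Tokens}

The next definition isolates what we need in order to mimic a model in the sense of \cite{IP}. Tokens take the place of the independent buttons \cite{HL} used there.

\begin{definition}
Let $(p_i)_{i\in I}$ be the diagram of a normal $H$-model, and let $\M$ be an $H$-system with $I\subseteq M_s$ for all $s$. A formula $\Tok(t)$ \emph{marks the diagram} in $H(\M)$ if:
\begin{enumerate}
\item it is decided by a set of ordered pairs, called \emph{tokens}, and the first component $(t)_0$ of each token, called its \emph{label}, lies in $I$; and
\item $p_i=\bigvee\{w_s\mid M_s\text{ contains a token with label }i\}$ for all $i\in I$.
\end{enumerate}
The \emph{translation associated with} $\Tok$ is the translation $\tau$ given by
\begin{align*}
\Rep(x,i)&\equiv(\Tok(x)\wedge(x)_0=i)\vee(\neg\Tok(x)\wedge i=0),\\
R_k(x_1,\dots,x_n)^\tau&\equiv\exists i_1\dots\exists i_n\exists t\,\Bigl(\bigwedge_{j}\Rep(x_j,i_j)\wedge\Tok(t)\wedge(t)_0=\seq{k,\seq{i_1,\dots,i_n}}\Bigr),
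\end{align*}
where the equations are written as $\Delta_0$-formulas.
\end{definition}

The translation depends only on the formula $\Tok$, and not on the model.

\begin{lemma}\label{lem:mimic}
Suppose that $\Tok$ marks the diagram of a normal $H$-model in $H(\M)$. Then $\val{\phi^\tau}=\val{\phi}$ for every sentence $\phi$. Consequently, if $\val{\phi}\ne1$, the theory $T$ holds in $H(\M)$ and $J\subseteq\QL(H)$, then $T(J)\nvdash\phi^\tau$.
\end{lemma}
\begin{proof}
Let $\ell(x)$ be the label of $x$ if $x$ is a token, and $0$ otherwise. Put $g=\pi\circ\ell\colon N\to\mu$. By (ii), $p_i$ is the join of the extents of the tokens with label $i$. Hence
\begin{equation}\label{eq:onto}
e(d)=\bigvee\{E(x)\mid g(x)=d\}
\end{equation}
for $0<d<\mu$. This also holds for $d=0$, since $g(\emptyset)=0$ and $E(\emptyset)=1$.

We show by induction on $\psi$ that
\[
E(\bar x)\wedge\val{\psi^\tau(\bar x)}=E(\bar x)\wedge\val{\psi(g(\bar x))}.
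\]
The formula $\Rep$ is decided by the graph of $\ell$, and all labels have extent $1$. So for $\psi=R_k$ the left side is $E(\bar x)\wedge p_{\seq{k,\ell(\bar x)}}$, which is the right side. The connectives are immediate. For the universal quantifier, the induction hypothesis and \eqref{eq:onto} give
\begin{align*}
E(\bar x)\wedge\val{\forall y\,\psi^\tau(\bar x,y)}
&=E(\bar x)\wedge\bigwedge_{y\in N}\bigl(E(y)\to\val{\psi(g(\bar x),g(y))}\bigr)\\
&=E(\bar x)\wedge\bigwedge_{d<\mu}\bigl(e(d)\to\val{\psi(g(\bar x),d)}\bigr).
\end{align*}
The existential quantifier is treated in the same way.

Finally, any translation turns $H(\M)$ into an $H$-model of the logical language. So all translations of members of $\QL(H)$ have value $1$ in $H(\M)$, and the last claim follows by soundness.
\end{proof}

\subsection{Constructing the Tokens}

An arbitrary complete Heyting algebra requires a system of finite type. Tokens must then be invisible to $\Sigma_1$-formulas. We will use witnesses to the meagreness of certain definable subsets of $2^\kappa$.

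Up to and including Lemma~\ref{lem:independent}, assume $V=\LL$. Let $\mu$ be an infinite cardinal, $\kappa=\mu^+$ and $I=\LL_\mu$. Thus $\kappa^{<\kappa}=\kappa$. For $0<\nu<\kappa$, a \emph{$\nu$-block} of height $\gamma<\kappa$ is an element of $(2^\gamma)^\nu$. Extensions and restrictions are taken coordinatewise. The first lemma gives a definable analogue of a strong Luzin set (cf.\ \cite{Tod}), for tuples of every length below $\kappa$.

\begin{lemma}\label{lem:luzin}
There is an injective sequence $\seq{b_\xi\mid\xi<\kappa^+}$ in $2^\kappa$ with the following property. If $0<\nu<\kappa$ and $\mathcal F$ consists of $\kappa^+$ many injective $\nu$-sequences of $b_\xi$'s with pairwise disjoint ranges, then there is a $\nu$-block every extension of which is a restriction of a member of $\mathcal F$.

Moreover, the sequence is defined over $\LL_{\kappa^+}$, from the parameter $\kappa$, by a $\Sigma_1$-formula that does not depend on $\kappa$.
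\end{lemma}
\begin{proof}
A \emph{task} is a function that, for some $\nu$, assigns to every $\nu$-block an extension of greater height. Tasks are subsets of $\LL_\kappa$, and so elements of $\LL_{\kappa^+}$.

Jensen's canonical $\diamondsuit_\kappa$-sequence \cite{Jen} is uniformly definable over $\LL_\kappa$. Coding by means of $<_\LL$, we obtain an equally definable sequence $\seq{(A_\gamma,\bar t_\gamma)\mid\gamma<\kappa}$ such that, for all $h\subseteq\LL_\kappa$, $0<\nu<\kappa$ and $\bar b\in(2^\kappa)^\nu$, there are stationarily many $\gamma$ with
\[
A_\gamma=h\cap\LL_\gamma\quad\text{and}\quad\bar t_\gamma=\bar b{\restriction}\gamma.
\]

To define $b_\xi$, let $f_\xi$ be the $<_\LL$-least surjection from $\kappa$ onto $\LL_{\kappa+\xi}$. We build $b_\xi$ as the union of a continuous increasing sequence $\seq{s_\delta\mid\delta<\kappa}$ in $2^{<\kappa}$, starting with the empty sequence. Given $s_\delta$, of length $\gamma$, we obtain $s_{\delta+1}$ in two moves.
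\begin{enumerate}[label=(\alph*)]
\item Look for the least $\varepsilon<\gamma$ such that $h=f_\xi(\varepsilon)$ is a task with $h\cap\LL_\gamma=A_\gamma$. Suppose it exists, $\bar t_\gamma\in\dom(h)$, and $s_\delta=\bar t_\gamma(\eta)$ for some $\eta$. Then take the least such $\eta$ and extend $s_\delta$ to $h(\bar t_\gamma)(\eta)$. In all other cases do nothing.
\item Append one bit. If $f_\xi(\delta)$ is an ordinal $\zeta<\xi$, choose it to disagree with $b_\zeta$; otherwise choose $0$.
\end{enumerate}
This is a $\Sigma_1$-recursion in the admissible set $\LL_{\kappa^+}$. By (b), the $b_\xi$ are distinct.

Suppose that $\mathcal F$ is a counterexample. Then there is a task $h$ on $\nu$-blocks none of whose values is a restriction of a member of $\mathcal F$. Fix $\xi^*<\kappa^+$ with $h\in\LL_{\kappa+\xi^*}$. By disjointness, some $\bar b=\seq{b_{\xi_\eta}\mid\eta<\nu}\in\mathcal F$ has $\xi_\eta\ge\xi^*$ for all $\eta$. For each $\eta$, the following two statements hold for a club of $\gamma<\kappa$:
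\begin{itemize}
\item $b_{\xi_\eta}{\restriction}\gamma$ is one of the stages $s_\delta$ in the construction of $b_{\xi_\eta}$;
\item $h$ belongs to $f_{\xi_\eta}[\gamma]$, and no other task in this set has the same intersection with $\LL_\gamma$.
\end{itemize}
Choose $\gamma$ in all these clubs such that the $b_{\xi_\eta}{\restriction}\gamma$ are distinct, $A_\gamma=h\cap\LL_\gamma$ and $\bar t_\gamma=\bar b{\restriction}\gamma$. By (a), each $b_{\xi_\eta}$ extends $h(\bar t_\gamma)(\eta)$. So $h(\bar t_\gamma)$ is a restriction of $\bar b$, a contradiction.
\end{proof}

The forcing below is a variant of almost disjoint coding \cite{JS}.

\begin{construction}\label{con:forcing}
If $i$ is the $\rho$-th element of $I$ under $<_\LL$, let $Z_i=\{b_{\mu\cdot\zeta+\rho}\mid\zeta<\kappa^+\}$. These sets are pairwise disjoint and of size $\kappa^+$. The relation $b\in Z_i$ is $\Sigma_1$ over $\LL_{\kappa^+}$, uniformly in $\mu$ and $\kappa$.

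An \emph{$i$-witness} is a set $x\subseteq2^{<\kappa}$ such that every element of $2^{<\kappa}$ has an extension in $x$, while $\{\gamma\mid b{\restriction}\gamma\in x\}$ is bounded in $\kappa$ for every $b\in Z_i$.

For $S\subseteq I$, the forcing $\PP_S$ consists of the pairs $(s,B)$, where $s\subseteq S\times2^{<\kappa}$ and $B\subseteq\bigcup_{j\in S}Z_j$ both have size less than $\kappa$. We put $(s',B')\le(s,B)$ if $s'\supseteq s$, $B'\supseteq B$, and for $(j,u)\in s'\setminus s$ no member of $B\cap Z_j$ extends $u$.
\end{construction}

Unions give lower bounds, so $\PP_S$ is ${<}\kappa$-closed. Conditions with the same first component are compatible, so $\PP_S$ has the $\kappa^+$-chain condition. Also $\PP_I\cong\PP_S\times\PP_{I\setminus S}$.

\begin{lemma}\label{lem:independent}
If $i\in S$, then $\PP_S$ forces that there is an $i$-witness. If $i\notin S$, then $\PP_S$ forces that there is none.
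\end{lemma}
\begin{proof}
Let $i\in S$, and let $x$ be the set of $u$ such that $(i,u)$ occurs in a condition of the generic filter. Every element of $2^{<\kappa}$ has $\kappa$ many pairwise incomparable extensions. Given $(s,B)$, one of them lies on no member of $B$ and can be added with label $i$. Once $b\in Z_i$ has entered $B$, no further initial segment of $b$ enters $x$. By genericity, $x$ is an $i$-witness.

Now let $i\notin S$, and suppose that $q$ forces $\dot x$ to be an $i$-witness. For each $b\in Z_i$ choose $q_b=(s_b,B_b)\le q$ and $\gamma_b<\kappa$ such that $q_b$ forces $b{\restriction}\gamma\notin\dot x$ for all $\gamma\ge\gamma_b$. Since $\kappa^{<\kappa}=\kappa$, we may pass to $\kappa^+$ many $b$ for which $s_b=s$ and $\gamma_b=\gamma^*$ are constant and the $B_b$ form a $\Delta$-system with root $B^*$.

Enumerate $\{b\}\cup(B_b\setminus B^*)$ without repetition as $\bar c^{\,b}=\seq{c^b_\eta\mid\eta<\nu}$, with $c^b_0=b$. Thinning out again, we may assume that neither $\nu$ nor the labels $j$ with $c^b_\eta\in Z_j$ depend on $b$. As $i\notin S$, these sequences have pairwise disjoint ranges. Lemma~\ref{lem:luzin} gives a block $\bar t$ every extension of which is a restriction of some $\bar c^{\,b}$. We may assume that its height is at least $\gamma^*$.

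Fix $b$ such that $\bar c^{\,b}$ extends $\bar t$. Choose $r=(s^r,B^r)\le q_b$ and $u\supseteq\bar t(0)$ such that $r$ forces $u\in\dot x$. Let $\gamma<\kappa$ exceed the lengths of $u$ and of all sequences occurring in $s^r$. By the choice of $\bar t$, there is $b'$ with
\[
u\subseteq b'\qquad\text{and}\qquad c^{b'}_\eta{\restriction}\gamma=c^b_\eta{\restriction}\gamma\quad\text{for }0<\eta<\nu.
\]
For each $j$, every member of $B_{b'}\cap Z_j$ thus agrees up to $\gamma$ with a member of $B_b\cap Z_j$. Since $r\le(s,B_b)$, it follows that $(s^r,B^r\cup B_{b'})$ extends both $r$ and $q_{b'}=(s,B_{b'})$. But $r$ forces $u\in\dot x$, whereas $q_{b'}$ forces $u\notin\dot x$.
\end{proof}

We now drop the assumption $V=\LL$. The next lemma is the well-known $\Sigma^1_1$-absoluteness of closed forcing (see \cite[Lemma~2.7]{FKK}), in the form that we need.

\begin{lemma}\label{lem:absolute}
Let $U$ be a transitive model of $\ZFC^-$ in which $\kappa$ is regular and uncountable. Let $U[G]$ be an extension by a forcing that is ${<}\kappa$-closed in $U$. Then $\mathrm H(\kappa^+)^U\prec_{\Sigma_1}\mathrm H(\kappa^+)^{U[G]}$.
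\end{lemma}
\begin{proof}
Let $c\in\mathrm H(\kappa^+)^U$ be transitive. Suppose that $q$ forces a $\Sigma_1$-sentence with parameters in $c$ to hold in a transitive superset of $c$ of size $\kappa$. Let $\dot A$ name a copy of that set with universe $\kappa$, expanded by Skolem functions and by constants for the members of $c$.

In $U$, build a descending $\kappa$-sequence below $q$ that decides the membership relation of $\dot A$ and all values of its functions and constants. Let it also decide, for each $\xi<\kappa$, which constant denotes $\xi$, if any. These decisions define a structure $A\in U$, and any set of fewer than $\kappa$ decisions is made by a single condition. So $A$ is extensional and satisfies the sentence. It is well-founded because $\kappa>\omega$. The $A$-members of the constant for $z$ are exactly the constants for the members of $z$. Hence the transitive collapse of $A$ interprets the constants correctly and contains the required witness.
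\end{proof}

Forcing over the universe could destroy the completeness of $H$ or change its logic. We avoid this by a standard Skolem hull argument, which provides generic filters in the universe itself.

\begin{lemma}\label{lem:hull}
Let $\mu$ be an infinite cardinal and $X\subseteq\mu$. Suppose that, in $\LL[X]$, the cardinal $\theta$ is regular and greater than $\mu^+$. Then there are a transitive model $W=\LL_\beta[X]$ and an elementary embedding $W\to\LL_\theta[X]$, fixing $X$ and all ordinals up to $\mu$, such that every forcing that is ${<}\mu^+$-closed in $W$ has a $W$-generic filter.
\end{lemma}
\begin{proof}
Let $Y\prec\LL_\theta[X]$ consist of the elements definable from $X$ and ordinals $\le\mu$, and let $W$ be its transitive collapse. The elements defined in this way by one fixed formula form a set of size at most $\mu$ in $\LL_\theta[X]$. That set is definable from $X$ and $\mu$, so it belongs to $Y$. Thus $W=\bigcup_{n<\omega}W_n$, where each $W_n$ is an element of $W$ of size at most $\mu$ in $W$.

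For a forcing as in the statement, the intersection of the dense open sets belonging to $W_n$ is dense. A filter meeting these countably many intersections is $W$-generic.
\end{proof}

\begin{proposition}\label{prop:tokens}
There is a $\Pi_1$-formula $\Tok(t)$ with the following property. For every infinite cardinal $\mu$ there are transitive models $M_F$ of $\ZFC^-$, indexed by the finite subsets $F$ of $I=\LL_\mu$ and increasing with $F$, such that:
\begin{enumerate}
\item $I\in M_\emptyset$, and $M_F\prec_{\Sigma_1}\bigcup_{F'}M_{F'}$;
\item the solutions of $\Tok$ in $M_F$ are ordered pairs, and the set of their first components is $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:hull} with $X=\emptyset$ and $\theta=(\mu^{+5})^\LL$. The model $\LL_\theta$ satisfies $\ZFC^-$. It contains the forcings of Construction~\ref{con:forcing}, together with all their constructible subsets and nice names for subsets of $2^{<\mu^+}$. So the results on these forcings hold in $\LL_\theta$, and hence in $W$. From now on, $\kappa=\mu^+$, $\kappa^+$, $Z_i$ and $\PP_S$ are computed in $W$.

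Let $G$ be $\PP_I$-generic over $W$, and put
\[
M_F=\mathrm H(\kappa^+)^{W[G\cap\PP_F]}.
\]
The forcing $\PP_F$ adds no ${<}\kappa$-sequences of elements of $W$, so $\PP_{I\setminus F}$ remains ${<}\kappa$-closed in $W[G\cap\PP_F]$. By Lemma~\ref{lem:absolute}, $M_F\prec_{\Sigma_1}\mathrm H(\kappa^+)^{W[G]}$. The union of the $M_{F'}$ is a transitive set between these two, which gives (i).

Let $\Tok(t)$ say that $t=\seq{i,\seq{\mu',\kappa',x}}$, where:
\begin{enumerate}[label=(\alph*)]
\item $\mu'<\kappa'$ are infinite cardinals, $\mu'$ is the largest cardinal of $\LL_{\kappa'}$, and $i\in\LL_{\mu'}$;
\item $x\notin\LL$, $x\subseteq2^{<\kappa'}\cap\LL_{\kappa'}$, and each element of $2^{<\kappa'}\cap\LL_{\kappa'}$ has an extension in $x$;
\item whenever some level of $\LL$ satisfies the $\Sigma_1$-definition of ``$b\in Z_i$'' with parameters $\mu'$ and $\kappa'$, the set $\{\gamma\mid b{\restriction}\gamma\in x\}$ is bounded in $\kappa'$.
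\end{enumerate}
Being a cardinal is $\Pi_1$, and $y=\LL_\gamma$ is $\Sigma_1$. The levels of $\LL$ can be quantified universally in all three clauses, so $\Tok$ can be written as a $\Pi_1$-formula. It does not depend on $\mu$.

Evaluate this formula in $M_F$, whose largest cardinal is $\kappa$ and whose constructible universe is $\LL_{\kappa^+}$. If $\kappa'<\kappa$, then all subsets of $\LL_{\kappa'}$ in $M_F$ are constructible there, by closure, and (b) fails. So $\kappa'=\kappa$ and $\mu'=\mu$. The clauses now say that $i\in I$ and that $x$ is an $i$-witness outside $W$. By Lemma~\ref{lem:independent} for $S=\emptyset$, no $i$-witness lies in $W$. The same lemma for $S=F$ gives (ii).
\end{proof}

\subsection{Logics of Complete Heyting Algebras}

\begin{theorem}\label{thm:main}
There is a $\Sigma_2$-translation $\tau_2$ such that, for every theory $T\subseteq\IKP+\AC$, every cHa-complete logic $J$ and every sentence $\phi$,
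\[
T(J)\vdash\phi^{\tau_2}\quad\text{if and only if}\quad\phi\in J.
\]
In particular, $\QL(T(J))=\QL^{\Sigma_2}(T(J))=J$.
\end{theorem}
\begin{proof}
Let $\Tok(t)\equiv\forall\bar z\,\delta(t,\bar z)$ be the formula of Proposition~\ref{prop:tokens}, and let $\tau$ be the associated translation. Under excluded middle for $\Delta_0$- and $\Sigma_1$-formulas, $\Rep(x,i)$ is equivalent to
\[
\exists\bar y\,\forall\bar z\,\bigl((\delta(x,\bar z)\wedge(x)_0=i)\vee(\neg\delta(x,\bar y)\wedge i=0)\bigr).
\]
Substitute this into $\tau$ and move the quantifiers to the front. The result is a $\Sigma_2$-translation $\tau_2$. By Lemma~\ref{lem:decided}, it is equivalent to $\tau$ in the model of any system of finite type.

If $\phi\in J$, then $\phi^{\tau_2}$ is an axiom of $T(J)$. Suppose $\phi\notin J$. Choose $H$ with $J\subseteq\QL(H)$ and a normal $H$-model with $\val{\phi}\ne1$. Let $\mu$ be its domain and $(p_i)_{i\in I}$ its diagram. The sets $M_F$ of Proposition~\ref{prop:tokens}, with weights $w_F=\bigwedge_{i\in F}p_i$, form an $H$-system $\M$ of finite type.

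The formula $\Tok$ is decided by its extension in $N$, by Lemma~\ref{lem:decided}. By Proposition~\ref{prop:tokens}, $M_F$ contains a token with label $i$ exactly if $i\in F$. Since $\bigvee_{F\ni i}w_F=p_i$, the formula $\Tok$ marks the diagram. By Proposition~\ref{prop:IKP} and Lemma~\ref{lem:mimic}, $H(\M)$ is a model of $T(J)$ in which $\val{\phi^{\tau_2}}=\val{\phi^\tau}=\val{\phi}\ne1$.
\end{proof}

\begin{corollary}
Every subtheory of $\IKP^++\MP+\AC$ has the de Jongh property for every Kripke-complete logic, and for the logic of every non-empty class of non-empty topological spaces. \qed
\end{corollary}

\subsection{Elementary Classes of Frames}

To reach $\Sigma_1$ we need tokens that a $\Delta_0$-formula recognises. They come from the following theorem of Harrington. We use it as stated in \cite[Theorem~4]{FFT}; a proof is given by Gerdes \cite[Corollary~3.2]{Ger}.

\begin{fact}[Harrington]\label{fact:harrington}
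For every recursive ordinal $\beta$ there is a recursive sequence of $\Pi^0_1$-formulas, with unique solutions $a_n\in\omega^\omega$, such that no $a_n$ is recursive in the $\beta$-th jump of $\seq{a_m\mid m\ne n}$.
\end{fact}

The next lemma is obtained by the overspill argument of Fokina, S.~Friedman and T\"ornquist \cite[Section~3]{FFT}. For the background on hyperarithmetic sets, see \cite{Bar,Sac}.

\begin{lemma}\label{lem:hyp}
There are uniformly $\Pi^0_1$ classes $C_n\subseteq\omega^\omega$ and reals $a_n\in C_n$ such that no member of $C_n$ is hyperarithmetic in $\seq{a_m\mid m\ne n}$.
\end{lemma}
\begin{proof}
Fact~\ref{fact:harrington} holds in $\mathrm H(\omega_1)$. So the codes of countable $\omega$-models of $\ZFC^-$ satisfying it form a non-empty $\Sigma^1_1$ class. By Gandy's basis theorem, one such model $U$ has a code in which Kleene's $\mathcal O$ is not hyperarithmetic. Then $\omega_1^y=\omega_1^{\mathrm{CK}}$ for all reals $y\in U$, and $\mathcal O\subsetneq\mathcal O^U$. Hence $U$ has an ill-founded ordinal $\beta$ that it regards as recursive. Apply Fact~\ref{fact:harrington} to $\beta$ inside $U$, obtaining reals $a_n$. Let $C_n$ be the class that the $n$-th formula defines in the universe.

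Suppose that $a\in C_n$ is hyperarithmetic in $y=\seq{a_m\mid m\ne n}$. Then $a$ is recursive in $y^{(\gamma)}$ for some genuinely recursive $\gamma$. So $a\in U$, and $a=a_n$ by uniqueness in $U$. As $\gamma<\beta$ in $U$, this contradicts the choice of the $a_m$.
\end{proof}

\begin{theorem}\label{thm:sigma1}
There is a $\Sigma_1$-translation $\tau_1$ with the following property. Let $T\subseteq\IKP+\AC$, and let $J$ be the logic of a class of Kripke frames that is closed under elementary equivalence. Then $T(J)\vdash\phi^{\tau_1}$ if and only if $\phi\in J$.
\end{theorem}
\begin{proof}
Index the classes and reals of Lemma~\ref{lem:hyp} by $I=\LL_\omega$, using a recursive bijection. Let $\Tok(t)$ say that $t=\seq{i,\seq{h,a}}$, where $h=\LL_\omega$, $i\in h$ and $a\in C_i$. This is $\Delta_0$. Indeed, $h=\LL_\omega$ means that $h$ is transitive, contains $\emptyset$, is closed under $(x,y)\mapsto x\cup\{y\}$, and contains a finite enumeration of each of its members. The statement $a\in C_i$ is first-order over $(h,\in,a)$. The associated translation $\tau_1$ is therefore $\Sigma_1$.

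Suppose that $\phi\notin J$ but $T(J)\vdash\phi^{\tau_1}$. Let $\vartheta$ be the conjunction of the finitely many members of $J$ used in the proof. Take a frame $K_0$ in the class that refutes $\phi$. Kripke models can be viewed as two-sorted classical structures, in which forcing a given formula is first-order. All frames elementarily equivalent to $K_0$ validate $\vartheta$. By compactness, there is a sentence $\chi$ true in $K_0$ such that all frames satisfying $\chi$ validate $\vartheta$.

One classical sentence says that a Kripke model refutes $\phi$, has a frame satisfying $\chi$, and has an element that exists at all nodes. It is consistent by Lemma~\ref{lem:normal}, so it has an arithmetical model by the arithmetised completeness theorem. We thus obtain a frame $K$ validating $\vartheta$ and a normal countermodel to $\phi$ on $K$, with domain $\omega$, for which all $S_v$ are arithmetical.

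Let $M_v$ be the least admissible set containing $\omega$ and $y_v=\seq{a_i\mid i\in S_v}$. It satisfies $\AC$, and its reals are those hyperarithmetic in $y_v$. If $v\le v'$, then $y_v$ is arithmetical in $y_{v'}$, so $M_v\subseteq M_{v'}$. If $i\notin S_v$, then $y_v$ is arithmetical in $\seq{a_j\mid j\ne i}$, so $M_v\cap C_i=\emptyset$. Hence $M_v$ contains a token with label $i$ exactly if $v\in p_i$, and $\Tok$ marks the diagram in this system of Kripke type. By Proposition~\ref{prop:IKP} and Lemma~\ref{lem:mimic}, $T(\QL(K))\nvdash\phi^{\tau_1}$. This contradicts $\vartheta\in\QL(K)$. The other direction is immediate.
\end{proof}

\begin{corollary}
For $T\subseteq\IKP+\AC$, we have $T\vdash\phi^{\tau_1}$ if and only if $\IQC\vdash\phi$. In particular, $\QL^{\Sigma_1}(\IKP)=\IQC$. \qed
\end{corollary}

This is optimal: the argument of Friedman and \v{S}\v{c}edrov gives $\QL^{\Delta_0}(\IKP)\ne\IQC$, as observed in \cite{IP}. Theorem~\ref{thm:sigma1} also covers the logic of linear frames, the logics of frames of bounded depth, and the logic of any class of finite frames.

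\subsection{Adding Strong Collection}

On Kripke frames we do not need $\Sigma_1$-elementarity, and we can use this freedom to strengthen the set theory.

\begin{theorem}\label{thm:collection}
There is a translation $\tau$ such that, for every $T\subseteq\CZF^-+\AC$ and every Kripke-complete logic $J$, we have $T(J)\vdash\phi^\tau$ if and only if $\phi\in J$.
\end{theorem}
\begin{proof}
Let $\phi\notin J$. Take a frame $K$ validating $J$ and a normal countermodel to $\phi$ on $K$ with domain $\mu\ge|K|$. We may assume $K\subseteq\mu$. Let $X\subseteq\mu$ code $K$, its order and the diagram. Apply Lemma~\ref{lem:hull} with $\theta=\aleph_{\mu+\mu+5}^{\LL[X]}$ to obtain $W$. Then $\seq{S_v\mid v\in K}\in W$.

Work in $W$. If $i$ is the $\rho$-th element of $I$ under $<_\LL$, put $\kappa_i=\aleph_{\mu+\rho+1}$. For $S\subseteq I$, let $\QQ_S$ be the full-support product of the Cohen forcings $\mathrm{Add}(\kappa_i,\kappa_i^{++})$ for $i\in S$. It is ${<}\mu^+$-closed, and it is an Easton product because $|I|<\kappa_i$. Since $X\subseteq\mu$, the generalised continuum hypothesis holds in $\LL[X]$ from $\mu$ upwards. So Easton's theorem \cite{Eas} applies there and transfers to $W$. Thus $\QQ_S$ preserves cardinals and forces
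\[
2^{\kappa_i}=\kappa_i^{++}\ \text{ for }i\in S,\qquad 2^{\kappa_i}=\kappa_i^+\ \text{ for }i\notin S.
\]
For the second equation, note that $\kappa_j<\kappa_i$ implies $\kappa_j^{++}\le\kappa_i^+$.

Let $G$ be $\QQ_I$-generic over $W$ and put $M_v=W[G{\restriction}S_v]$. These models of $\ZFC^-$ form a system of Kripke type. They all have the same ordinals and cardinals. Let $\Tok(t)$ say that $t=\seq{i,\seq{\mu',o,c,f}}$, where:
\begin{enumerate}[label=(\alph*)]
\item $\mu'$ is an ordinal, and $c$ enumerates all infinite cardinals increasingly, in order type $\mu'+\mu'+5$;
\item $o$ enumerates $\LL_{\mu'}$ in the order $<_\LL$;
\item for some $\rho<\mu'$, we have $i=o(\rho)$, and $f$ is an injective function on $c(\mu'+\rho+3)$ whose values are subsets of $c(\mu'+\rho+1)$.
\end{enumerate}
We write this as a $\Pi_2$-formula. Clause (a) implies $\mu'=\mu$, and the truth of $\Tok(t)$ is the same in all $M_v$ containing $t$. A node $v$ forces a $\Pi_2$-formula exactly if it holds in all $M_{v'}$ with $v'\ge v$. So $\Tok$ is decided. Moreover, $M_v$ contains a token with label $i$ exactly if $i\in S_v$. Hence $\Tok$ marks the diagram. By Proposition~\ref{prop:IKP} and Lemma~\ref{lem:mimic}, it remains to verify strong collection.

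Fix $v$ and a formula $\psi$. We claim that the Kripke forcing relation $\{\bar a\in M_v\mid v\Vdash\psi(\bar a)\}$ is definable over $M_v$ with parameters. We have $W[G]=M_v[G']$, where $G'=G{\restriction}(I\setminus S_v)$, and $W$ is the $\LL[X]$ of this model. So the relation is definable over $W[G]$ from $G'$ and parameters in $M_v$. The definition uses $G'$ only through the models $M_{v'}$.

Any two conditions of $\QQ_{I\setminus S_v}$ can be made compatible by an automorphism in $W$ that flips a set of bits. Applying such an automorphism to $G'$ changes none of the $M_{v'}$. Therefore the trivial condition decides, over $M_v$, each statement ``$v\Vdash\psi(\bar a)$''. The claim follows from the definability of set forcing.

Now suppose $v\Vdash\forall x\in a\,\exists y\,\psi(x,y)$. For each $x\in a$ there is $y\in M_v$ with $v\Vdash\psi(x,y)$. By the claim, collection and separation in $M_v$ give a set $b$ that contains such a $y$ for every $x\in a$ and consists only of such $y$. The sets $a$ and $b$ gain no members at later nodes. By persistence, $v$ forces the conclusion of strong collection.
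\end{proof}

\subsection{Limits of the De Jongh Property}

Both counterexamples below use the following observation. A set-theoretic sentence can be read as a sentence of the logical language, with two binary letters for $\in$ and $=$. If it belongs to $J$ under this reading, then it is an axiom of $T(J)$.

Our first example shows that Theorem~\ref{thm:main} reaches beyond Kripke semantics and that it is sharp. Let $Y$ be the space with distinct points $y_n$ and $z_n$ for $n<\omega$. Its open sets are $\emptyset$, the sets $O_n=\{z_k\mid k\ge n\}$, and the complements of finite sets of $y_n$'s. Let $H_Y$ be its algebra of open sets.

\begin{theorem}\label{thm:space}
Let $J=\QL(H_Y)$. Then:
\begin{enumerate}
\item $J$ is not Kripke-complete;
\item $\QL^{\Sigma_1}(T(J))\ne J$ for $T=\IKP+\AC$; and
\item $\QL(T(J))\ne J$ for $T=\CZF^-+\AC$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a point $q$ and open sets $U,U'$, write $U\le_qU'$ if $q\in(U\to U')$. Inspection of the open sets shows:
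\begin{itemize}
\item[$(\dagger)$] $\le_q$ is a total preorder, and only finitely many of its equivalence classes lie above any given non-empty open set.
\end{itemize}
The same holds for the upward closed sets of a frame of order type at most $\omega$.

Let $\phi$ be the implication from the conjunction of
\begin{enumerate}[label=(\arabic*)]
\item $\forall x\exists y\,Sxy$,
\item $\forall x\forall y\,(Sxy\wedge(Px\to Py)\to\forall z\,Qz)$,
\item $\forall x\,\neg\neg Px$,
\item $\forall x\forall y\,((Px\to Py)\wedge Qx\to Qy)$,
\item $\forall x\,(Qx\vee B)$
\end{enumerate}
to $\forall z\,Qz\vee B$. Take the $H_Y$-model with domain $\omega$, all extents $Y$, the successor relation for $S$, and
\[
\val{Pn}=O_n,\qquad\val{Qn}=Y\setminus\{y_1,\dots,y_n\},\qquad\val{B}=Y\setminus\{y_0\}.
\]
Here $\val{\forall z\,Qz}=O_0$, and $(O_n\to O_m)=O_m$ for $n<m$. So (1)--(5) have value $Y$, while the conclusion misses $y_0$. Thus $\phi\notin J$.

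A \emph{good chain} at a point $q$ is a sequence $x_0,\dots,x_n$ of elements existing at $q$ such that all $Sx_kx_{k+1}$ and $Qx_n$ hold at $q$. In any model over a space satisfying $(\dagger)$, we have:
\begin{itemize}
\item[$(\ddagger)$] If (2)--(4) hold on an open set $U$, and there are arbitrarily long good chains at every point of $U$, then $\forall z\,Qz$ holds on $U$.
\end{itemize}
To see this, let $q\in U$ and let $y$ exist at $q$. We must show that $Qy$ holds at $q$, and may assume that $\forall z\,Qz$ does not. By (2), the values $\val{Px_k}$ strictly decrease under $\le_q$ along any good chain. By (3), $\val{Py}$ is non-empty. So $\val{Px_n}\le_q\val{Py}$ for a long enough chain, and (4) gives $Qy$ at $q$.

(i) By $(\dagger)$, the logic $J$ contains $(A\to B)\vee(B\to A)$ and the sentences
\begin{gather*}
\forall x\exists y\,((Py\to Px)\to B)\to B,\\
\forall x\exists y\,((Px\to Py)\to B)\wedge\forall x\,(A\to Px)\to B\vee\neg A.
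\end{gather*}
Indeed, at a point outside $\val{B}$, their premises produce an infinite increasing sequence and an infinite decreasing sequence above $\val{A}$, respectively.

A rooted frame validating $J$ is therefore linear. It has no infinite descending sequence of nodes $v_n$, and no infinite ascending one with an upper bound $v$. Otherwise, take constant domain $\omega$, let $Pn$ hold from $v_n$ on, let $A$ hold from $v$ on, and let $B$ hold everywhere except at the root. This refutes the first or the second displayed sentence. So the frame has order type at most $\omega$.

On such a frame $\phi$ is valid. If a node forces (1)--(5) but not $B$, then it has good chains of all lengths, these persist, and $(\ddagger)$ applies. Hence every frame validating $J$ validates $\phi$, although $\phi\notin J$.

(ii) and (iii). Let $\sigma$ be a translation, assumed to be $\Sigma_1$ in case (ii). We show $T(J)\vdash\phi^\sigma$, omitting $\sigma$ from the notation. Let $\Ch(n)$ say that there is a function $f$ on $n+1$ with $S(f(k),f(k+1))$ for all $k<n$ and $Q(f(n))$. From (1) and (5), the theory $T$ proves $\forall n\in\omega\,(\Ch(n)\vee B)$, using induction to obtain $S$-chains. We claim that it then proves
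\begin{equation}\label{eq:chains}
B\vee\forall n\in\omega\,\Ch(n).\tag{$*$}
\end{equation}
In case (ii), $\Delta_0$-collection makes $\Ch(n)$ equivalent to a formula $\exists u\,\delta(n,u)$, and $B$ is equivalent to some $\exists u\,\delta'(u)$, with $\delta,\delta'$ bounded. Collect witnesses for $\delta(n,u)\vee\delta'(u)$ in a set $b$, and decide the bounded formula $\exists u\in b\,\delta'(u)$. In case (iii), strong collection gives $r\subseteq\omega\times2$ with domain $\omega$ such that $(n,0)\in r$ implies $\Ch(n)$ and $(n,1)\in r$ implies $B$. Decide whether $1$ is in the range of $r$. This proves \eqref{eq:chains}.

Let $\Gamma$ be the conjunction of the equality axioms for $\in$ and $=$ with extensionality, empty set, pairing, union and infinity. For each standard $n$, the sentence $\Gamma\wedge\forall m\in\omega\,\Ch(m)$ implies
\[
\exists x_0\dots\exists x_n\,\Bigl(\bigwedge_{k<n}Sx_kx_{k+1}\wedge Qx_n\Bigr).
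\]
So by $(\ddagger)$, the implication from $\Gamma$, $\forall m\in\omega\,\Ch(m)$ and (2)--(4) to $\forall z\,Qz$ is valid in all $H_Y$-models. It is thus an axiom of $T(J)$. Together with \eqref{eq:chains}, it yields $\phi^\sigma$.
\end{proof}

The class $\Pi_1$ cannot replace $\Sigma_2$ in Theorem~\ref{thm:main} either, because $\IKP+\AC$ proves double negation elimination for $\Pi_1$-formulas.

Our second example shows that subset collection cannot be added in Theorem~\ref{thm:collection}, even if choice is dropped. Let $K_5$ be the frame with a root $r$, two incomparable middle nodes $a,b$, and two maximal nodes $t,u$, each of which lies above both $a$ and $b$. The proof combines the gluing of sets used by Friedman and \v{S}\v{c}edrov with a comparison of witnesses in the style of Rosser.

\begin{theorem}\label{thm:czf}
Let $J=\QL(K_5)$. Then $\QL(T(J))\ne J$ for every $T\supseteq\CZF$.
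\end{theorem}
\begin{proof}
Let $\phi$ be the implication with premise
\[
\forall x\,(Px\vee\neg Px)\wedge\forall x\,(Qx\vee\neg Qx)\wedge\exists x\,(\neg Px\wedge\neg Qx)\wedge\neg\neg(\exists x\,Px\wedge\exists x\,Qx)
\]
and conclusion
\[
(\exists x\,Px\to\exists x\,Qx)\vee(\exists x\,Qx\to\exists x\,Px)\vee\neg A\vee\neg\neg A.
\]
To refute $\phi$ on $K_5$, take $D_r=\{0\}$, $D_a=\{0,1\}$, $D_b=\{0,2\}$ and $D_t=D_u=\{0,1,2\}$. Let $P$ hold only of $1$, let $Q$ hold only of $2$, and let $A$ hold only at $t$. Thus $\phi\notin J$.

Fix a translation $\sigma$, which we again omit. We show that every Kripke model of $\CZF$ on $K_5$, with equality interpreted as a congruence, forces $\phi^\sigma$. This suffices. Forcing on a fixed finite frame is first-order, so by compactness a finite conjunction $\Gamma$ of axioms of $\CZF$ and equality already has this effect. Then $\Gamma\to\phi^\sigma$ is an axiom of $T(J)$.

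Suppose that a node forces the premise but not the conclusion. The maximal nodes above it force both $\exists x\,Px$ and $\exists x\,Qx$. So the first two disjuncts fail at two incomparable non-maximal nodes, and our node is $r$. By symmetry, $a$ forces $\exists x\,Px$ but not $\exists x\,Qx$, and $b$ does the opposite. Since the last two disjuncts fail, we may also assume $t\Vdash A$ and $u\Vdash\neg A$.

We claim that $a$ and $b$ force excluded middle for $\Delta_0$-formulas. We treat $a$; for $b$, use $Q$ instead of $P$. Choose $x_0,x_1\in D_a$ with $a\Vdash\neg Px_0\wedge Px_1$. Let $\delta$ be a $\Delta_0$-sentence with parameters in $D_a$.

First, $t$ and $u$ agree on $\delta$. Otherwise the set
\[
z=\{y\in x_1\mid\delta\}\cup\{y\in x_0\mid\neg\delta\},
\]
which exists at $a$, equals $x_1$ at one maximal node and $x_0$ at the other. This contradicts $a\Vdash Pz\vee\neg Pz$.

If both maximal nodes force $\neg\delta$, then so does $a$. Suppose that both force $\delta$ but $a$ does not. Then $a\Vdash\delta\to A\vee\neg A$, so $a$ forces
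\[
\forall y\in\{0\mid\delta\}\ \exists n\,\bigl((n=1\wedge A)\vee(n=0\wedge\neg A)\bigr).
\]
Strong collection gives $c\in D_a$ that equals $\{1\}$ at $t$ and $\{0\}$ at $u$. Now $t$ and $u$ disagree on the bounded sentence $1\in c$, which we have ruled out. This proves the claim.

With $\Delta_0$ excluded middle, every subset has a characteristic function. So exponentiation yields the power set axiom at $a$ and at $b$. By $\in$-recursion, these nodes force that $\mathrm V(y)=\bigcup_{z\in y}\mathcal P(\mathrm V(z))$ defines a total operation. The structure at $t$ is a classical model of $\ZF$, in which $\mathcal P(\mathrm V(y))$ consists of all sets of rank at most that of $y$.

Choose $x\in D_a$ and $y\in D_b$ with $a\Vdash Px$ and $b\Vdash Qy$. Their ranks at $t$ are comparable. By symmetry, assume that the rank of $x$ is at most that of $y$. Since $P$ is decidable, strong collection provides at $b$ the set $\{z\in\mathcal P(\mathrm V(y))\mid Pz\}$. It contains $x$ at $t$, so by the claim it is inhabited at $b$. Thus $b\Vdash\exists x\,Px$, a contradiction.
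\end{proof}

\section{Conclusions and Open Questions}

The theory $\IKP+\AC$ adds no first-order laws to any logic determined by complete Heyting algebras. Strong collection preserves this for Kripke frames but not for topological spaces, and $\CZF$ loses it already for a finite frame. In particular, Passmann's theorem on $\CZF$ does not extend to all Kripke-complete logics.

We have not characterised all logics for which $\IKP$ has the de Jongh property. Remark~\ref{rem:all} shows that there are exceptions, but its argument for constant domains uses choice.

\begin{question}
Does $\IKP$ have the de Jongh property for the logic of constant domains?
\end{question}

The logic that rules out $\Sigma_1$-translations in Theorem~\ref{thm:space} is not Kripke-complete. This leaves a gap between Theorems~\ref{thm:main} and~\ref{thm:sigma1}.

\begin{question}
Is there a Kripke-complete logic $J$ with $\QL^{\Sigma_1}((\IKP+\AC)(J))\ne J$?
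\end{question}

Finally, the proof of Theorem~\ref{thm:czf} uses two incomparable nodes with a common successor.

\begin{question}
Does $\CZF$ have the de Jongh property for the first-order logic of every class of trees?
\end{question}

\end{document}
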